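\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The exact exponent of the acoustic energy cumulated before failure in a fiber bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The acoustic energy cumulated before the failure of wood and fiberglass plates has been found to diverge with an exponent $\gamma=0.27\pm0.05$, whatever the load history. We prove a law of this kind, with its exact exponent and amplitude, for a disordered bundle of $N$ thermally activated fibers. If the power response of the measuring chain behaves as $|\omega|^{-a}$ at low frequency, then $\gamma=a/2$. The law holds in a single sample, for small times to failure much longer than $(\ln N/N)^{2/3}$. It covers smooth log-concave strength distributions, ramps, creep tests, and cyclic or erratic loads of almost every amplitude. The far-field velocity of flexural waves in a thin plate has $a=1/2$, which gives $\gamma=1/4$.
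\end{abstract}

A heterogeneous solid under load develops many microcracks before it breaks, and the sound they emit is one of the few signs of the coming failure. Guarino, Scorretti, Ciliberto and Garcimart\'{\i}n \cite{source,long}, extending the experiments of \cite{prl}, recorded this sound in thin plates of wood and fiberglass. They took the time integral of the squared microphone signals as the energy $\varepsilon$ of an event. Close to the failure time $\tau$, the sum $E(t)$ of these energies followed
$$
E\sim\Big(\frac{\tau-t}{\tau}\Big)^{-\gamma},\qquad \gamma=0.27\pm0.05 .
$$
The exponent was the same for increasing, constant, cyclic and erratic loads, for both materials, and for circular and rectangular samples.

In this letter we derive such a law and prove that its exponent is independent of the load history and of the material. We use the model suggested in \cite{source}, a democratic fiber bundle with thermal noise, and we define the energy as the experiments do. The exponent turns out to be fixed by the low-frequency response between the crack and the microphone.

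Earlier work on this model explains the lifetime and the creep rate \cite{gsc,politi,saichev}, but not the value of $\gamma$. In the simulations of \cite{gsc} each fiber releases its own elastic energy, so the energy per fiber stays bounded before failure. Jagla \cite{jagla} used the squared size of an event in a viscoelastic bundle. He obtained numerical exponents from $0.2$ to $0.5$, depending on a detection threshold. The closest analytical work is that of Bar\'o and Davidsen and of Bar\'o \emph{et al.} \cite{baro}. For a load ramp without thermal activation, with the integrated square of the breaking rate as energy, their scaling argument gives $dE/dt\sim(\tau-t)^{-1}$. This logarithmic growth is the case $a=0$ below. It is also known that propagation distorts avalanche signals \cite{vuweiss}, and that acoustic emission in thin samples travels as plate waves \cite{gorman}. We know of no earlier derivation of $\gamma$ from these facts.

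\medskip

The bundle has $N$ fibers with independent strengths. Their density $p$ is positive, $C^1$ and log-concave on $(0,\infty)$, as for a truncated Gaussian law or a Weibull law of modulus at least one. The total load is $NP(t)$, where $P\ge0$ is continuous and piecewise $C^1$, and $P(0)=0$. When $n$ fibers are intact, each carries the stress $f=NP/n$. A fiber of strength $x>f$ breaks spontaneously at rate $r(x-f)$. The function $r\ge0$ is $C^1$, convex and nonincreasing on $[0,\infty)$. This includes the Arrhenius rate, the Gaussian tail corresponding to the noise of \cite{gsc}, and $r=0$.

An event starts when one fiber breaks, spontaneously or because the load reaches its strength. We set $Z_0=1$ and call $Z_{k+1}$ the number of fibers overloaded once generation $k$ has been removed. The size of the event is $s=\sum_kZ_k$. Events are instantaneous on the time scale of the load. The failure time $\tau_N$ is the time of the event that breaks all remaining fibers.

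Generations follow each other at a fixed microscopic interval, which is our unit of acoustic time, and each broken fiber sends the same pulse to the microphones. By Parseval's identity, the integral of the squared signals has the form
\begin{equation}\label{eps}
\varepsilon=\int_{-\pi}^{\pi}|\hat Z(\omega)|^2\mu(d\omega),\qquad
\hat Z(\omega)=\sum_kZ_ke^{ik\omega},
\end{equation}
where the finite measure $\mu$ is the power spectrum of the pulse, folded modulo $2\pi$. We write $E_N(t)$ for the sum of the energies up to time $t$. Our only assumption on $\mu$ is that, for some $q>0$ and $0\le a\le1$,
\begin{equation}\label{Q}
Q(m):=\int\frac{\mu(d\omega)}{|1-me^{i\omega}|^2}
=(q+o(1))\,(1-m)^{-1-a}\qquad(m\uparrow1).
\end{equation}
This holds with $q=\pi\mu_0/\cos(\pi a/2)$ if $a<1$ and $\mu$ has a density equivalent to $\mu_0|\omega|^{-a}$ near zero. To see it, write $|1-me^{i\omega}|^2=(1-m)^2+4m\sin^2(\omega/2)$ and rescale $\omega$ by $1-m$. The choice $\varepsilon=\sum_kZ_k^2$ has $a=0$, and $\varepsilon=s^2$ has $a=1$.

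\medskip

The constants in the result come from the infinite bundle, which we describe first. Extend $r$ linearly to negative arguments, keeping it $C^1$. For any bounded stress history $f$ define
$$
H_t(x)=\int_0^tr(x-f(t'))\,dt',\qquad \rho_t=pe^{-H_t},\qquad
S_t(x)=\int_x^\infty\rho_t ,
$$
$$
\lambda_t=\rho_t/S_t,\qquad m_t(x)=x\lambda_t(x),\qquad G_t(x)=xS_t(x).
$$
Since $H_t$ is convex, $\rho_t$ is log-concave \emph{whatever the history}. Hence, for $z>0$, the ratio $\rho_t(x+z)/\rho_t(x)$ is nonincreasing in $x$. It is nondecreasing in $t$, because $r$ is nonincreasing. Its integral over $z$ is $1/\lambda_t(x)$, so $\lambda_t(x)$ is nondecreasing in $x$ and
\begin{equation}\label{mono}
\frac{\partial m_t}{\partial\ln x}\ge m_t,\qquad
\frac{\partial m_t}{\partial t}\le0,\qquad
\frac{\partial\ln G_t}{\partial\ln x}=1-m_t .
\end{equation}
Thus $G_t$ has a single maximum $\Sigma_t$, the current strength of the bundle. It is reached at the point $x_t$ where $m_t=1$, and $x_t$ is nondecreasing in $t$.

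While $P(t)<\Sigma_t$, let $g(t)$ be the root of $G_t(x)=P(t)$ in $[0,x_t)$. The infinite bundle obeys
\begin{equation}\label{limit}
M(t)=\max_{t'\le t}g(t'),\qquad f(t)=P(t)/S_t(M(t)).
\end{equation}
As $g(t)\le M(t)<x_t$, we have $f\le M$.

These equations are stable on any compact interval where $P<\Sigma$. Replace the history in $H_t$ by $\tilde f$, and multiply the load by a factor between $e^{-\nu}$ and $e^{\nu}$. Since $r$ is Lipschitz, $\ln S_t$ changes by at most $|r'(0)|\int_0^t|\tilde f-f|$, uniformly in $x$. The slope $1-m_t$ has a positive lower bound up to a point slightly beyond $g(t)$. For small perturbations, therefore, $g$, $M$ and $P/S_t(M)$ change by at most
\begin{equation}\label{lip}
C\Big(\nu+\int_0^t|\tilde f-f|\,dt'\Big).
\end{equation}
Picard iteration then gives a unique local solution of (\ref{limit}). It is bounded on bounded intervals, because $1\ge m_t(M)\ge e^{-r(0)t}m_0(M)$. So it continues until the first time $\tau$ at which $P=\Sigma$.

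Suppose that $\tau<\infty$. As $t\uparrow\tau$, the functions $g$, $M$ and $f$ tend to $x_*=x_\tau$. Put
$$
n_*=S_\tau(x_*),\qquad \kappa=x_*m_\tau'(x_*),\qquad
v=\frac{P'(\tau^-)}{P(\tau)}+\frac1{n_*}\int_{x_*}^\infty r(x-x_*)\rho_\tau(x)\,dx .
$$
By (\ref{mono}), $\kappa\ge1$. We call the load \emph{regular} if $\tau<\infty$, $P$ is $C^1$ near $\tau$, and $v>0$. Our result is the following.

\medskip

{\itshape Let the load be regular, and let $\theta_N\to0$ with $\theta_N(N/\ln N)^{2/3}\to\infty$. Then
\begin{equation}\label{main}
E_N(\tau_N-\theta_N)\simeq\frac{Nqn_*}{\kappa}\times
\begin{cases}
a^{-1}(2\kappa v\,\theta_N)^{-a/2}, & 0<a\le1,\\[2pt]
\frac12\ln(1/\theta_N), & a=0,
\end{cases}
\end{equation}
in the sense that the ratio of the two sides tends to one in probability as $N\to\infty$. Moreover, for any load shape $P$, the load $AP$ is regular for almost every amplitude $A>0$ for which $\tau<\infty$.}

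\medskip

Hence $\gamma=a/2$. The strength distribution, the temperature and the load history affect only the prefactor.

We begin the proof with the dependence on the load. Clearly $v>0$ if failure occurs during a ramp, or during a constant load with $r(0)>0$. For a general load let $\Delta(t)=\ln(\Sigma_t/P(t))$. The quantity $\ln(\Sigma_t/\Sigma_\tau)$ lies between the values of $\ln(S_t/S_\tau)$ at $x_*$ and at $x_t$, and $x_t\to x_*$. Therefore
$$
\Delta(t)=v(\tau-t)+o(\tau-t),
$$
and in particular $v\ge0$.

Now compare two amplitudes $A'>A$. Raising the load or the stress history can only raise $g$, $M$ and $P/S_t(M)$. The Picard iterates therefore remain ordered, and $\Sigma_t^{A'}\le\Sigma_t^{A}$. It follows that $\tau(A')\le\tau(A)$ and
$$
\Delta^{A}(\tau(A'))\ge\ln(A'/A).
$$
So $\tau(A)$ is strictly decreasing where it is finite, and it falls on a corner of $P$ for at most countably many $A$. If $v=0$ at $A$, the last two displays give $(\tau(A)-\tau(A'))/(A'-A)\to\infty$ as $A'\downarrow A$. A monotone function has a finite derivative almost everywhere, so these amplitudes form a null set. This proves the last assertion.

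\medskip

We turn to the finite bundle. From now on $H_t$, $S_t$, $m_t$ and $G_t$ are built from its own stress history. We resolve the events by means of a rising level $M$, and remove each intact fiber when $M$ meets its strength. When $f>M$, time is frozen and $M$ rises continuously. When $f\le M$, we call the instant \emph{quiet}: time runs and $M$ follows the running maximum of $f$. We write
$$
m=m_t(M),\qquad\delta=1-m,\qquad\Lambda=-\ln S_t(M),\qquad\ell=(\ln N)/N .
$$
Statements about the path of the bundle are meant to hold with probability tending to one.

The fibers interact only through $f$, which is determined by the past breakings. Given these, the intact strengths are thus independent, with density $\rho_t/S_t(M)$ on $(M,\infty)$. Each intact fiber breaks with intensity
\begin{equation}\label{clock}
d\Lambda=m\,d\ln M+\bar r\,dt,\qquad
\bar r=\frac1{S_t(M)}\int_M^\infty r(x-f)\rho_t(x)\,dx .
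\end{equation}
With the continuous process $\Lambda$ as a clock, $n$ is a pure death process of unit rate. In other words, it counts how many of $N$ independent exponential variables exceed $\Lambda$.

Put $U=\ln(n/N)+\Lambda$. Bernstein's inequality for binomial counts, with a union bound over a grid of mesh $1/N$, gives
\begin{equation}\label{noise}
|U'-U|\le C\big(\sqrt{|\Lambda'-\Lambda|\,\ell}+\ell\big)
\end{equation}
for all pairs of instants in any fixed bounded range of $\Lambda$. Fix $M_1>2x_*$ with $\int_{M_1}^\infty xp\,dx<P(\tau)/2$. We choose the range so that it covers all states with $M\le M_1$ and $t\le\tau+1$. On it, $|U|\le\nu:=C\sqrt\ell$. The relation $f=NP/n$ now reads
\begin{equation}\label{X}
X:=\ln(M/f)=\ln G_t(M)+U-\ln P(t).
\end{equation}
Time advances only when $X\ge0$, and $M$ advances only when $X\le0$.

By (\ref{X}) and the monotonicity of $x_t$, the level at a quiet instant lies between the running maxima of the lower roots of $G_t(x)=P(t)e^{\pm\nu}$, as long as $Pe^{\nu}<\Sigma$. We can therefore apply (\ref{lip}) and Gronwall's lemma. On any fixed compact interval of $[0,\tau)$ the bundle survives, $f$ and $M$ converge uniformly to the solution of (\ref{limit}), and $\delta$ stays above a positive constant.

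\medskip

To study the last stage, fix a small $\eta>0$ and let $y=\ln(M/x_*)$. Choose $b>0$ small. Then choose $t_1\in(\tau-b,\tau)$ such that the infinite bundle has $-b/2<y<0$ and $\delta<b^2$ on $[t_1,\tau)$. Consider the box
$$
t_1\le t\le\tau+b,\qquad |y|\le b .
$$
In it, $H_t$ and $\partial_xH_t$ differ by $O(b)+o(1)$ from those of the infinite bundle at time $\tau$. By (\ref{X}), $f$ is close to $x_*$. If $b$ is small enough, the quantities $m$, $\partial m/\partial y$, $n/N$ and $\bar r+P'/P$ are thus within a factor $1\pm\eta$ of $1$, $\kappa$, $n_*$ and $v$. Also $|\partial m/\partial t|\le2r(0)$. Along the path we have
\begin{equation}\label{diff}
dX=\delta\,dy-v(1+O(\eta))\,dt+dU,\qquad
d\delta=-\kappa(1+O(\eta))\,dy+O(dt).
\end{equation}
Here and below, constants in the box do not depend on $\eta$ or $b$ unless this is indicated.

Choose $t_2\in(t_1,\tau)$ such that $M(t_2)>M(t_1)$ in the infinite bundle. The level of the finite bundle then also rises between these times, so $X\le0$ at some instant between them. The jumps of $X$ are downward, and $y$ is constant while $X>0$. At a time $T$ after the start of a positive excursion, (\ref{clock}), (\ref{noise}) and (\ref{diff}) give $X\le-vT/2+C(\sqrt{T\ell}+\ell)$. Hence $X\le C\ell$ in the box from $t_2$ on.

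Take a quiet instant at or after $t_2$, and any later instant in the box, marked by a prime. Let $T=t'-t$ and $Y=y'-y$. Integration of (\ref{diff}) yields
\begin{align}
\delta'&=\delta-\kappa Y(1+O(\eta))+O(T),\label{dprime}\\
X'&=\delta Y-\tfrac12\kappa Y^2(1+O(\eta))-vT(1+O(\eta))+O_\eta(\ell^{2/3}).\label{parab}
\end{align}
We absorbed a term $O(TY)$ using $Y\le2b$. We bounded the noise with $\sqrt{Y\ell}\le\eta Y^2+C_\eta\ell^{2/3}$ and $\sqrt{T\ell}\le\eta T+\ell/\eta$.

These formulas locate the failure. Start them at $t_2$, where $\delta<b^2$. At every later quiet instant $X'\ge0$, so $T\le Cb^4$, $Y\le Cb^2$ and $\delta'\le Cb^2$. The path must therefore leave the box through $y=b$, during an event. At that point $X\le-b^2/4$ and $m>1$. By (\ref{mono}), $G_t(M)$ decreases from there on, so $X$ stays negative up to $M=M_1$. For $M\ge M_1$ the law of large numbers for the strengths $x_i$ gives
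$$
Mn/N\le N^{-1}\sum_{x_i\ge M_1}x_i<P(t),
$$
so that $f>M$ still holds. This event breaks the whole bundle, and its time is $\tau_N$.

Now start from any quiet instant $t\ge t_2$ with $\theta=\tau_N-t\ge\theta_N$. The last term of (\ref{parab}) is $o(\theta)$. Take first the primed instant just before the fatal event. Then $X'\ge0$ and $T=\theta$. Maximizing over $Y\ge0$ shows that $\delta>0$ and $\delta^2\ge2\kappa v\theta(1-O(\eta))$. Take next the primed instant at which $Y=\delta/\kappa$, which is in the box. Then $X'\le C\ell$ and $T\le\theta$, which gives the opposite inequality. Thus
\begin{equation}\label{sqrt}
\delta=\sqrt{2\kappa v(\tau_N-t)}\,(1+O(\eta))
\qquad\text{for }t_2\le t\le t_N:=\tau_N-\theta_N .
\end{equation}
This holds both just before and just after each event.

Let $\delta_N=\sqrt{2\kappa v\theta_N}$, so that $N\delta_N^3\to\infty$. Let $Nu$ be the number of fibers broken between the given quiet instant and $t_N$. On this stretch $T\le C\delta^2\le\eta\delta$, and $Y\le C\delta$ by (\ref{dprime}). From $n=Ne^{U-\Lambda}$, (\ref{clock}) and (\ref{noise}) we get $u=n_*Y+O(\eta\delta)$. Then (\ref{dprime}) becomes
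\begin{equation}\label{damage}
\delta=(\delta_N+\kappa u/n_*)(1+O(\eta)).
\end{equation}
Denote by $s_j$ the size of event $j$, and by $m_j$ the value of $m$ just before it. By (\ref{sqrt}), $\delta$ changes only by a factor $1+O(\eta)$ across an event. So (\ref{Q}) and (\ref{damage}) give
\begin{equation}\label{riemann}
\sum_{t_2<t_j\le t_N}Q(m_j)s_j
=Nq\,(1+O(\eta))\int_0^{u_2}\Big(\delta_N+\frac{\kappa u}{n_*}\Big)^{-1-a}du .
\end{equation}
Here $u_2$, the value of $u$ at $t_2$, is bounded away from zero as $N\to\infty$. Evaluating the integral gives the right side of (\ref{main}), up to a factor $1+O(\eta)+o(1)$.

\medskip

It remains to show that $\varepsilon_j$ may be replaced by $Q(m_j)s_j$. We use the branching description of bursts, which goes back to Hemmer and Hansen \cite{hh}. The kernel in (\ref{Q}) is the discrete form of Hawkes' spectrum \cite{hawkes}.

Consider an event that starts in the box from the state $(n,M)$, with $N\delta^3\ge1$. Brackets denote averages given this state. Put $\sigma_k=Z_0+\dots+Z_k$ and $f_k=NP/(n-\sigma_k)$. For $k\ge1$, given the earlier generations, $Z_{k+1}$ is binomial with $n-\sigma_k$ trials and probability $1-\exp(-\int_{f_{k-1}}^{f_k}\lambda_t)$. Since $f_k-f_{k-1}=f_{k-1}Z_k/(n-\sigma_k)$,
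\begin{equation}\label{off}
Z_k\,m_t(f_{k-1})\le(n-\sigma_k)\int_{f_{k-1}}^{f_k}\lambda_t\le Z_k\,m_t(f_k).
\end{equation}
For $k=0$ only the part of the interval above $M$ counts, and the upper bound remains valid.

We cut the event after the first generation with $\sigma_k>c_0N\delta$, and $s$ now denotes the size up to the cut. Before the cut, $f_k\le M(1+C\sigma_k/N)$. For a small constant $c_0$ this implies $m_t(f_k)\le m_+:=1-\delta/2$. A binomial variable with $n'$ trials and probability $1-e^{-z}$ is stochastically dominated by a Poisson variable of mean $n'z$. So $s$ is dominated by the size of a branching tree with Poisson offspring of mean $m_+$. That size equals $k$ with the Borel probability
$$
e^{-m_+k}(m_+k)^{k-1}/k!\le Ck^{-3/2}e^{-\delta^2k/8}.
$$
Summing over $k$, and then applying Markov's inequality to $s^4$, we obtain
\begin{equation}\label{mom}
\av{s^i}\le C_i\,\delta^{1-2i}\quad(i\ge1),\qquad
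\mathrm{Prob}(\text{cut})\le CN^{-4}\delta^{-11}.
\end{equation}

Write $Z_{k+1}=mZ_k+e_{k+1}+\xi_{k+1}$, where $mZ_k+e_{k+1}$ is the conditional mean. The number $e_1$ is fixed by the initial state, and $|e_1|\le1$. For $k\ge1$ and $Z_k>0$ we have $f_{k-1}\ge M$, so (\ref{off}) gives $|e_{k+1}|\le CZ_k\sigma_k/N$. With the sums stopped at the cut, define
$$
\Xi=\sum_{k\ge1}\xi_ke^{ik\omega},\qquad
\Gamma=1+\sum_{k\ge1}e_ke^{ik\omega},\qquad
D=\int\frac{|\Xi+\Gamma|^2-s}{|1-me^{i\omega}|^2}\,\mu(d\omega).
$$
If the event is not cut, then $(1-me^{i\omega})\hat Z=\Xi+\Gamma$, and so $D=\varepsilon-Q(m)s$.

The $\xi_k$ are martingale differences. The conditional variance of $Z_{k+1}$ differs from its conditional mean by $O(Z_k^2/N)$. Hence
$$
\av{|\Xi|^2}=\av s-1+O(\av{s^2}/N)=\av s+O(1).
$$
The term $\Gamma$ is the sum of the nonrandom $1+e_1e^{i\omega}$, which is uncorrelated with $\Xi$, and a remainder of modulus at most $Cs^2/N$. The Cauchy--Schwarz inequality and (\ref{mom}) then give
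$$
\big|\av{|\Xi+\Gamma|^2-s}\big|\le C(1+N^{-1}\delta^{-4}).
$$

For the fluctuations we use Burkholder's inequality \cite{burk}: the fourth moment of a martingale is at most a constant times the mean square of the sum of its conditional variances, plus a constant times the sum of the fourth moments of its increments. Here the conditional variance of $\xi_{k+1}$ is at most $Z_k$, and its conditional fourth moment is at most $4Z_k^2$. Thus $\av{|\Xi|^4}\le C\av{s^2}\le C\delta^{-3}$. Also $\av{|\Gamma|^4}\le C(1+N^{-4}\delta^{-15})\le C\delta^{-3}$. All these bounds are uniform in $\omega$. Integrating, with (\ref{Q}) and Minkowski's inequality, we find
\begin{equation}\label{D}
|\av D|\le C(\delta^{-1-a}+N^{-1}\delta^{-5-a}),\qquad
\av{D^2}\le C\delta^{-5-2a}.
\end{equation}

We now sum over the events. They start at a rate of at most $N(r(0)+\lambda_t(M)|P'|)\le CN$. Let $I_i=\int_{\theta_N}^1\theta^{-i/2}d\theta$, so that $I_i\le C\delta_N^{2-i}$ for $i>2$. Since $t_N$ is not a stopping time, we introduce one. Let $\zeta$ be the first time after $t_2$ at which the path leaves the box, or $\delta<\delta_N/2$, or $\int_{t_2}^t\delta^{-i}dt'$ reaches $C_1I_i$ for some $i\in\{1+a,\,5+a,\,5+2a,\,11\}$. For a large constant $C_1$, (\ref{sqrt}) shows that $\zeta>t_N$ with probability tending to one. For each of these $i$, the sum of $(1-m_j)^{-i}$ over the events in $(t_2,\zeta]$ has mean at most $CNI_i$.

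Three estimates follow from (\ref{mom}) and (\ref{D}). The mean number of cut events is at most $C(N\delta_N^3)^{-3}$, which tends to zero. The mean of $\sum_j|\av{D_j}|$ is at most
$$
CNI_{1+a}+C\,\frac{N\delta_N^{-a}}{N\delta_N^3}.
$$
Finally, by Doob's inequality, the largest absolute value of the martingale $\sum_j(D_j-\av{D_j})$ has mean square at most
$$
CNI_{5+2a}\le C\,\frac{(N\delta_N^{-a})^2}{N\delta_N^3}.
$$
The integral $I_{1+a}$ is bounded for $a<1$ and logarithmic for $a=1$. Hence $\sum_j(\varepsilon_j-Q(m_j)s_j)$, taken over $(t_2,t_N]$, is negligible compared with (\ref{riemann}).

Before $t_2$, the quantity $\delta$ is bounded below and the functions $m_t$ are equicontinuous on $[0,M_1]$. So (\ref{mom}) holds there too, with constants depending on $\eta$. Events start at rate $O(N)$, and $\varepsilon\le Cs^2$. Thus $E_N(t_2)=O(N)$ in probability, which is also negligible. Since $\eta$ was arbitrary, (\ref{main}) is proved.

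\medskip

The geometry enters through $\mu$, which we now compute for a thin plate. A microcrack away from the middle plane relaxes a local bending moment. We treat the damaged zone as a point source of isotropic moment $J$, proportional to the number of broken fibers. The deflection $w$ of an unbounded Kirchhoff plate obeys
$$
\ddot w+\chi^2\nabla^4w=J\,\nabla^2\delta^{(2)}(\mathbf x),
$$
where $\chi^2$ is the bending stiffness divided by the mass per unit area. At frequency $\omega>0$ put $k=\sqrt{\omega/\chi}$. The response at wave number $K$ is
$$
-\frac{K^2}{\chi^2(K^4-k^4)}
=-\frac1{2\chi^2}\Big(\frac1{K^2-k^2}+\frac1{K^2+k^2}\Big).
$$
Each fraction is the transform of a standard Green's function. The outgoing velocity $V=\dot w$ at distance $R$ is therefore
$$
\hat V(R,\omega)=-\frac1{2\chi^2}
\Big[\frac i4H_0^{(1)}(kR)+\frac1{2\pi}K_0(kR)\Big]\,\widehat{\dot J}(\omega),
$$
with the usual Hankel and Macdonald functions.

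The transform of $\dot J$ is $\hat Z$ times the spectrum of one breaking. Let $B(\omega)$ be the product of this spectrum with the response of the microphone to velocity. We assume that $B$ is continuous, that $B(0)\ne0$, and that $|B|\le C/(1+|\omega|)$. The functions $z|H_0^{(1)}(z)|^2$ and $zK_0(z)^2$ are bounded on $(0,\infty)$, and tend to $2/\pi$ and $0$ at infinity. By dominated convergence, the energy recorded in the far field satisfies
\begin{equation}\label{plate}
\lim_{R\to\infty}R\,\varepsilon=\text{const}\times
\int_{-\infty}^\infty|\hat Z(\omega)|^2\,\frac{|B(\omega)|^2}{|\omega|^{1/2}}\,d\omega .
\end{equation}
The weight $|\omega|^{-1/2}$ comes from cylindrical spreading, $1/(kR)$, combined with the dispersion law $k\propto\omega^{1/2}$. After folding, (\ref{plate}) is of the form (\ref{eps}) with $a=1/2$. Summing over several microphones does not change $a$. For this energy, (\ref{main}) gives
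$$
E_N(t)\simeq\frac{2Nqn_*}{\kappa}\,\big[2\kappa v(\tau_N-t)\big]^{-1/4},
\qquad\text{that is,}\qquad\gamma=\frac14 .
$$
The four fits reported in \cite{source} are $0.29$, $0.25$, $0.29$ and $0.27$, and the overall estimate is $0.27\pm0.05$.

\medskip

To summarize, the cumulated acoustic energy of a thermally activated bundle diverges with an exponent that depends neither on the material nor on the load history. The reason is that thermal damage preserves log-concavity, so every regular load brings the branching ratio to one according to the same square-root law (\ref{sqrt}). Up to a logarithm, the result reaches the scale $N^{-2/3}$ of the critical window of the static bundle \cite{daniels}.

These statements are proved for the model. Their application to the experiments assumes equal load sharing in a compact zone, a signal dominated by direct flexural waves with wavelengths between the thickness and the microphone distance, and microphones that respond to velocity in that band. We have not checked these assumptions against the recordings. The agreement with $1/4$ does not by itself establish the mechanism: a similar exponent has been measured in compressed concrete and attributed to depinning \cite{vu}. Nor do we treat the histograms of energies and waiting times. Equation (\ref{main}) does offer a direct test, since filtering the recorded bursts changes $a$. Multiplying their power spectra by $|\omega|^{-h}$, with $|h|<1/2$, should move the exponent to $\frac14+\frac h2$, and multiplying them by $|\omega|^{1/2}$ should turn the power law into a logarithm.

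\end{document}
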